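\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\ii}{\infty}
\newcommand{\ff}{\varphi}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof. }}

\begin{document}
\begin{center}
{\Large\bf Interpolation orbits in the Lebesgue spaces\\ with arbitrary positive exponents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We study orbits under linear operators acting between the couples
$$X=\{X_0,X_1\}=\{L_{p_0}(U_0),L_{p_1}(U_1)\},\qquad
Y=\{Y_0,Y_1\}=\{L_{q_0}(V_0),L_{q_1}(V_1)\},$$
where the four exponents are any numbers in $(0,\ii]$. Here $\|f\|_{L_p(U)}=\|fU\|_p$, and the weights are positive and finite. The couples live on $\sigma$-finite measure spaces $(\M,\mu)$ and $(\N,\nu)$ respectively.

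For $0\ne a\in X_0+X_1$, the orbit $\Orb(a)$ is the set of all $b=Ta$ with $T$ linear and bounded from $X_i$ to $Y_i$, $i=0,1$. Its quasi-norm is the infimum of $\|T\|=\max_i\|T\|_{X_i\to Y_i}$. Put
$$\ff(s,t)=\inf_{a=a'+a''}\bigl(s\|a'\|_{X_0}+t\|a''\|_{X_1}\bigr),\qquad
r_i^{-1}=(q_i^{-1}-p_i^{-1})_+ .$$
We write $K(t,a)=K(t,a;X)=\ff(1,t)$ for the K-functional.

When all exponents are at least $1$ the orbits are known. The case $p_i\le q_i$ goes back to G.Sparr \cite{S} and V.I.Dmitriev \cite{D}. The general case is the theorem of V.I.Ovchinnikov \cite{O}, which identifies the orbit with a space of means:
\begin{equation}\label{O}
\Orb(a)=\ff(Y_0,Y_1)_{r_0,r_1}.
\end{equation}
M.Masty\l o \cite{Ma} developed this for couples of weighted Banach sequence spaces.

For exponents below $1$, the earlier results known to us concern $p_i=q_i$. Sparr \cite{S} treated such couples under additional hypotheses, and M.Cwikel \cite{C1} treated $\{l_p,l_\ii\}$. Unweighted couples were studied in \cite{Ca} and \cite{CSZ}. S.V.Astashkin, M.Cwikel and P.G.Nilsson \cite{ACN} found the orbits in the unweighted couples $\{l_p,l_q\}$, $p<q$, and showed that the K-functional does not describe them when $q<1$.

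We prove that the inclusion $\subset$ in (\ref{O}) always holds, and that equality holds for all $q_i>0$ if $p_0,p_1\ge1$. If some $p_i<1$ and $\M$ has no atoms, then either (\ref{O}) holds on the non-atomic part of $\N$, or the orbit is zero (Theorem 1). Theorem 2 describes the orbits when $\M$ is atomic. Theorem 3 gives a corrected form of (\ref{O}) for atomic $\M$ and determines exactly the exponents for which it is valid. A corollary replaces Sparr's criterion for weighted sequence couples with an exponent below $1$.

The orbit of $a$ is the sum of the orbits of its atomic and non-atomic parts. Thus Theorems 1 and 2 cover all exponents and all standard measure spaces, with one exception that we do not resolve: $\M$ has atoms and $p_i,q_i<1<p_{1-i}<q_{1-i}<\ii$ for some $i$. There we obtain only an upper and a lower estimate of the orbit.

\bigskip
$1^o$. {\sc The method of means and disjoint decompositions.}

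Unless stated otherwise, $C$ and $c$ are positive constants depending only on the exponents. All our quasi-norms become subadditive when raised to the power $\min(1,p_0,p_1,q_0,q_1)$, so geometric series can be summed as usual.

We use two elementary facts. For a finite family of functions $y_n$,
\begin{equation}\label{max}
\|\max_n|y_n|\|_{Y_i}\le C\max_{\pm}\Bigl\|\sum\pm y_n\Bigr\|_{Y_i},
\end{equation}
because at each point at least half of the choices of signs give $|\sum\pm y_n|\ge\max|y_n|$. Next, let operators $T_n$ take values supported on pairwise disjoint sets, and let $Tf=\sum T_n(f1_{A_n})$. Suppose that the sets $A_n$ have {\it overlap} at most $d$, that is, no point lies in more than $d$ of them. By H\"older's inequality,
\begin{equation}\label{block}
\|T\|_{X_i\to Y_i}\le d^{1/p_i}\,\bigl\|\{\|T_n\|_{X_i\to Y_i}\}\bigr\|_{r_i}.
\end{equation}

Let $\rho(t)=K(t,a)$. As in \cite{O}, we assume throughout that $\ff\in\Phi_0$, which means $\rho(t)\to0$ as $t\to0$ and $\rho(t)/t\to0$ as $t\to\ii$. Remark 2 removes this assumption.

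We use a balanced sequence of Oskolkov and Janson \cite{J}. Start from $t_0=1$, write $\rho_n=\rho(t_n)$, and continue in both directions, as long as possible, by the rule
$$\min\Bigl(\frac{\rho_{n+1}}{\rho_n},\ \frac{t_{n+1}\rho_n}{t_n\rho_{n+1}}\Bigr)=2 .$$
If there is a last index $n$, then $\rho\le2\rho_n$. If there is a first index $n$, then $\rho(t)/t\le2\rho_n/t_n$. Terms with nonexistent indices are zero.

\hd{Definition 1} (\cite{O}). {\it The space $\ff(Y_0,Y_1)_{r_0,r_1}$ consists of the sums $b=\sum\rho_nw_n$ with $\{\|w_n\|_{Y_0}\}\in l_{r_0}$ and $\{t_n\|w_n\|_{Y_1}\}\in l_{r_1}$. Its quasi-norm is the infimum of the larger of these two quasi-norms.}

\smallskip
The first part of the next lemma is a standard device for lattice couples (cf.\ \cite{C2}).

\hd{Lemma 1.} {\sl {\rm(i)} We have $a=\sum a_n$ in $X_0+X_1$, where the $a_n$ are restrictions of $a$ to disjoint sets and $t_n^i\|a_n\|_{X_i}\le C\rho_n$ for $i=0,1$.

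{\rm(ii)} There are sets $A_n\subset\supp a$ of overlap at most $C$ with $K(t_n,a1_{A_n})\ge c\rho_n$, and probability measures $\sigma_n\ll\mu$ on $A_n$, such that for all $f$
$$\rho_n\|f/a\|_{L_{p_i}(\sigma_n)}\le Ct_n^i\|f1_{A_n}\|_{X_i},\qquad i=0,1.$$}

\pf Compare the moduli of the two terms in an almost optimal decomposition of $a$. This gives a set $E(t)$ with
$$\|a1_{E(t)}\|_{X_0}+t\|a1_{E(t)^c}\|_{X_1}\le3\rho(t).$$
The increasing sets $E_n=\bigcup_{m\le n}E(t_m)$ then satisfy $\|a1_{E_n}\|_{X_0}\le C\rho_n$ and $t_n\|a1_{E_n^c}\|_{X_1}\le C\rho_n$.

Assign $E_{n+1}\setminus E_n$ to the index $n$ if $\rho_{n+1}=2\rho_n$. Otherwise $\rho_n/t_n=2\rho_{n+1}/t_{n+1}$, and we assign it to $n+1$. If $n$ is the last index, then $\|a\|_{X_0}\le C\rho_n$ by Fatou's lemma, and we assign $E_n^c$ to $n$. If $n$ is the first index, we likewise assign $E_n$ to $n$. At an infinite end, $a$ vanishes on the unassigned set. This proves (i).

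Let $A_n=\bigcup_{|m-n|\le d}\supp a_m$. By (i), $K(t_n,a1_{A_n^c})\le C2^{-d}\rho_n$. Hence $K(t_n,a1_{A_n})\ge c_0\rho_n$ for a suitable $d$.

Put $\xi_i=t_n^i|a|U_i1_{A_n}/\rho_n$. If $p_0,p_1<\ii$, let $\zeta=\min(\xi_0^{p_0},\xi_1^{p_1})$ and $I=\int\zeta\,d\mu<\ii$. Splitting $A_n$ according to which term is smaller gives $c_0\le I^{1/p_0}+I^{1/p_1}$. So $I\ge c$, and $\sigma_n=\zeta\mu/I$ works.

If $p_0<p_1=\ii$, use $\zeta=\xi_0^{p_0}1_{\{\xi_1>c_0/2\}}$ in the same way; the case $p_1<p_0=\ii$ is symmetric. If $p_0=p_1=\ii$, take any probability $\sigma_n\ll\mu$ on $\{\min(\xi_0,\xi_1)>c_0/3\}$, which has positive measure. Lemma 1 is proved.

\hd{Lemma 2.} {\sl Let $\|w_n\|_{Y_0}$ and $t_n\|w_n\|_{Y_1}$ be bounded, and let $b=\sum\rho_nw_n$. Then $b=\sum\rho_nz_n$, where the $z_n$ have disjoint supports and
$$|z_n|\le2\sum_{l\ge0}2^{-l}|w_{n-l}|,\qquad t_n|z_n|\le2\sum_{l\ge0}2^{-l}t_{n+l}|w_{n+l}| .$$
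In particular, the $w_n$ in Definition 1 may be taken disjoint.}

\pf The function $S=\sum\rho_n|w_n|$ lies in $Y_0+Y_1$, so it is finite a.e. Let $B_n$ be the part of $\supp b$ on which $n$ is the least index with $\sum_{m\le n}\rho_m|w_m|\ge S/2$. On $B_n$, both this sum and $\sum_{m\ge n}\rho_m|w_m|$ are at least $|b|/2$.

Take $z_n=b1_{B_n}/\rho_n$, and use $\rho_{n-l}\le2^{-l}\rho_n$ and $\rho_{n+l}/t_{n+l}\le2^{-l}\rho_n/t_n$. The last assertion holds because convolution with a decreasing geometric sequence is bounded on every $l_r$, $r>0$. Lemma 2 is proved.

\bigskip
$2^o$. {\sc The main theorem.}

In parts (b) and (c), $\M$ is a standard Borel space, for example a Borel subset of $\mathbb R^n$ or a countable set.

\hd{Theorem 1.} {\sl For any $0<p_0,p_1,q_0,q_1\le\ii$ we have $\Orb(a)\subset\ff(Y_0,Y_1)_{r_0,r_1}$. Moreover:

{\rm(a)} if $p_0,p_1\ge1$, the two spaces coincide;

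{\rm(b)} if $q_0\le p_0$, $q_1\le p_1$ and $\N$ has no atoms, the two spaces coincide;

{\rm(c)} let $\min(p_0,p_1)<1$ and let $\M$ have no atoms. If $q_0\le p_0$ and $q_1\le p_1$, then $\Orb(a)$ consists of the elements of $\ff(Y_0,Y_1)_{r_0,r_1}$ that vanish on the atoms of $\N$. Otherwise $\Orb(a)=\{0\}$.

The constants in these embeddings depend only on the exponents.}

\smallskip
The theorem follows from three propositions.

\hd{Proposition 1.} {\sl If $b=Ta$ and $\|T\|\le1$, then $b=\sum\rho_nz_n$ with disjoint $z_n$ such that $\|\{t_n^i\|z_n\|_{Y_i}\}\|_{r_i}\le C$ for $i=0,1$.}

\pf Apply Lemma 2 to $w_n=Ta_n/\rho_n$. For finitely supported $\{c_n\}$, the disjointness of the $z_n$ gives
$$\Bigl|\sum c_nz_n\Bigr|\le2\sum_{l\ge0}2^{-l}\max_n|c_nw_{n-l}| .$$
By (\ref{max}) and Lemma 1(i), each maximum has $Y_0$-norm at most
$$C\Bigl\|\sum_n|c_na_{n-l}|/\rho_{n-l}\Bigr\|_{X_0}\le C\|c\|_{p_0}.$$
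The second inequality of Lemma 2 is used in the same way, and we obtain
\begin{equation}\label{weak}
\Bigl\|\sum c_nt_n^iz_n\Bigr\|_{Y_i}\le C\|c\|_{p_i},\qquad i=0,1.
\end{equation}
Since the $z_n$ are disjoint, this says that multiplication by $\{t_n^i\|z_n\|_{Y_i}\}$ maps $l_{p_i}$ to $l_{q_i}$. The norm of such a multiplier is its $l_{r_i}$-norm. Proposition 1 is proved.

\hd{Proposition 2.} {\sl In cases {\rm(a)} and {\rm(b)}, $\ff(Y_0,Y_1)_{r_0,r_1}\subset\Orb(a)$.}

\pf Write $b=\sum\rho_nz_n$ with disjoint $z_n$, and omit the zero terms. In case (a) put
$$T_nf=\rho_nz_n\int(f/a)\,d\sigma_n .$$

In case (b) choose a probability $\nu_n$ on $\supp z_n$, equivalent to $\nu$ there, with $d\nu_n\ge\frac13|z_nV_i|^{q_i}\|z_n\|_{Y_i}^{-q_i}d\nu$ for each finite $q_i$. Since $\nu_n$ has no atoms and $\M$ is standard, some measurable map $\psi_n$ carries $\nu_n$ to $\sigma_n$. Put
$$T_nf=\rho_nz_n\cdot(f/a)\circ\psi_n .$$

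On the probability space $(A_n,\sigma_n)$, the $L_{p_i}$-norm dominates the $L_1$-norm in case (a) and the $L_{q_i}$-norm in case (b). So Lemma 1(ii) gives $\|T_n\|_{X_i\to Y_i}\le Ct_n^i\|z_n\|_{Y_i}$ in both cases. By (\ref{block}), $T=\sum T_n$ is bounded, and $Ta=b$. Proposition 2 is proved.

\hd{Proposition 3.} {\sl Let $p_0<1$, let $\M$ have no atoms, and let $T:X\to Y$. Then $Ta$ vanishes on the atoms of $\N$. If $q_i>p_i$ for $i=0$ or $i=1$, then $Ta=0$.}

\pf By Lemma 1 it suffices to consider $Tf$ with $f\in X_0\cap X_1$. The first assertion holds because $X_0$ has no nonzero continuous functionals.

Fix a probability $P$ equivalent to $\nu$. By Nikishin's theorem \cite[Ch.~VI]{GR}, there are sets $\Omega$ of probability arbitrarily close to $1$ such that
$$P(\Omega\cap\{|Tg|>x\})\le C_\Omega(\|g\|_{X_0}/x)^{p_0}\qquad(g\in X_0,\ x>0).$$
By Lyapunov's convexity theorem, split $f$ into disjoint parts $f_1,\dots,f_n$ whose norms are equal in $X_0$ and equal in $X_i$. Then $\|\max_l|Tf_l|\|_{Y_i}=O(n^{1/q_i-1/p_i})\to0$. On the other hand,
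$$\int_\Omega\sum_l\min(|Tf_l|,\varepsilon)\,dP\le C_\Omega\|f\|_{X_0}^{p_0}\int_0^\varepsilon x^{-p_0}dx .$$
Wherever $\max_l|Tf_l|\le\varepsilon$, the integrand on the left dominates $|Tf|$. Letting $n\to\ii$ and then $\varepsilon\to0$ gives $Tf=0$ on $\Omega$. Proposition 3 and Theorem 1 are proved.

\hd{Remark 1.} If $p_0,p_1\ge1$, the target need not be a Lebesgue couple. Let $Y_0,Y_1$ be quasi-Banach function lattices with the Fatou property that are $s$-convex for some $s>0$. Then {\sl $b\in\Orb(a)$ if and only if $b=\sum\rho_nz_n$ with disjoint $z_n$ satisfying {\rm(\ref{weak})} for some constant.}

Indeed, $s$-convexity gives (\ref{max}), so the proof of (\ref{weak}) is unchanged. Conversely, (\ref{weak}) and Lemma 1(ii) bound the operator of Proposition 2(a). For $p_0=p_1=\ii$ this is in essence the known orbital description of the Calder\'on--Lozanovskii spaces (see \cite{N}).

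\hd{Remark 2.} Suppose that $\lim_{t\to\ii}\rho(t)/t>0$. Then $p_1=\ii$, and $f\mapsto\lim_{t\to\ii}K(t,f)/t$ is a seminorm. It vanishes on $X_0$ but not at $a$, so the Hahn--Banach theorem gives $Y_1\subset\Orb(a)$. Hence $\Orb(a)=\Orb(a1_E)+Y_1$, where $a1_E\in X_0$ and $a1_{E^c}\in X_1$.

The other end is symmetric. If both conditions of $\Phi_0$ fail, the orbit is $Y_0+Y_1$. If only the one at infinity fails, $a1_E$ is zero or satisfies both.

\bigskip
$3^o$. {\sc Orbits of sequences.}

From now on $\M$ is countable, with counting measure and unit vectors $e_k$, while $\N$ is arbitrary. We may assume that $a(k)\ne0$ for all $k$. Put
$$\alpha_k=|a(k)|U_0(k),\qquad\beta_k=|a(k)|U_1(k),\qquad\hat p=\max(p,1),$$
and let $\widehat X=\{l_{\hat p_0}(U_0),l_{\hat p_1}(U_1)\}$.

Consider measurable functions $s_k\ge0$ with $\sum_ks_k=1$ on $\supp b$. For a fixed index $i$, drop the subscript $i$ and write $x_k=|a(k)|U(k)$. We say that $\{s_k\}$ is {\it $\Lambda$-admissible} for $i$ if the relevant condition below holds for all $k$.

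\smallskip
(P1) For $p\le\min(1,q)$: $\|s_kbV\|_q\le\Lambda x_k$.

(P2) For $q<p<1$: $\|s_kbV\omega^{-1/q}\|_{L_{p,\ii}(\omega\nu)}\le\Lambda x_k$.

(P3) For $p\ge1$, $q\le p$: $\|s_k^{1/p}bV/g\|_p\le\Lambda x_k$.

(P4) For $1<p<q=\ii$: $\|s_k^{1/p}bV\|_\ii\le\Lambda x_k$.

\smallskip\noindent
Here $\omega$ is some probability density and $g$ is some function with $\|g\|_r\le1$. Both are positive on $\supp b$ and independent of $k$. For $p=\ii$, $s_k^{1/p}$ means $1_{\{s_k>0\}}$.

\hd{Theorem 2.} {\sl {\rm(a)} If $\max(p_i,q_i)\ge1$ for $i=0,1$, then $\Orb(a)=\hat\ff(Y_0,Y_1)_{r_0,r_1}$, where $\hat\ff$ is the K-functional of $a$ in $\widehat X$.

{\rm(b)} Let $p_0,q_0<1$, and exclude the case $1<p_1<q_1<\ii$. Then $b\in\Orb(a)$ if and only if, for some $\Lambda$, there is a family $\{s_k\}$ that is $\Lambda$-admissible for both indices. The infimum of such $\Lambda$ is equivalent to $\|b\|_{\Orb}$.}

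\smallskip
We need two lemmas. Note that if $\min(p_0,p_1)<\ii$, then $\sum a(k)e_k$ converges unconditionally to $a$ in $X_0+X_1$, by Lemma 1.

\hd{Lemma 3.} {\sl If $p_i\le\min(1,q_i)$, replacing $p_i$ by $\min(1,q_i)$ does not change the orbit.}

\pf Let $X'$ be the new couple. Operators on $X'$ restrict to $X$. Conversely, let $T:X\to Y$. On finitely supported sequences, $T$ has the same bounds for $X'$, by the $\min(1,q_i)$-triangle inequality.

The series $T'f=\sum f(k)Te_k$ converges locally in measure for $f$ in either space of $X'$. This is clear for a finite exponent. For $l_\ii\to L_q$ it follows from the finite cotype of $L_q$ if $q<\ii$, and the series converges absolutely a.e.\ if $q=\ii$. By Fatou's lemma $T':X'\to Y$ has the same bounds, and $T'a=Ta$. Lemma 3 is proved.

\smallskip
The next lemma extracts a positive minorant from a matrix with cancellations. The separation step is borrowed from Maurey's factorization theory \cite{Mau}.

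\hd{Lemma 4.} {\sl Let $1\le p\le\ii$, $0<q\le p$, $1/r=1/q-1/p$, and $\delta_j>0$. Suppose that $\sum_k\tau_{jk}=1$ converges absolutely for each $j$, and that
$$\Bigl\|\Bigl\{\delta_j\sum_k\tau_{jk}f_k\Bigr\}\Bigr\|_q\le\|\beta f\|_p$$
for finitely supported $f$. Then there are probability vectors $s_j=\{s_{jk}\}$ with $s_{jk}\le4|\tau_{jk}|$, and numbers $\lambda_j>0$ with $\|\lambda\|_r\le1$, such that $\|\{s_{jk}^{1/p}\delta_j/\lambda_j\}_j\|_p\le C\beta_k$ for all $k$.}

\pf Choose finite sets $R_j$ with $\sum_{k\notin R_j}|\tau_{jk}|\le1/4$. Let $S_j$ be the compact convex set of probability vectors on $R_j$ dominated by $4|\tau_{jk}|$. For finitely supported $f\ge0$ put
$$m_j(f)=\sup\Bigl\{x\ge0:\sum_{k\in R_j,\ f_k<x}|\tau_{jk}|\le1/4\Bigr\}.$$
Some vector in $S_j$ is supported on $\{f_k\le m_j(f)\}$. Also $|\sum_{f_k\ge x}\tau_{jk}|\ge1/2$ for $0<x\le m_j(f)$. Apply (\ref{max}) to the images of the functions $2^n1_{\{f\ge2^n\}}$, whose sum is at most $2f$. We get
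$$\|\{\delta_jm_j(f)\}\|_q\le C_1\|\beta f\|_p .$$

If $p=\ii$, use truncations of $f=1/\beta$ and take $\lambda_j=\delta_jm_j(1/\beta)/C_1$.

Let $p<\ii$, and first restrict $j$ to a finite set. Let $Z$ be the set of vectors, indexed by $k\in\bigcup R_j$, that majorize $\{\sum_jy_js_{jk}\}_k$ for some $s_j\in S_j$ and $y_j>0$ with $\|\{\delta_jy_j^{-1/p}\}\|_r\le1$. This set is closed and convex. For every $f\ge0$, the equality case of H\"older's inequality gives
$$\inf_{z\in Z}\sum_kf_k^pz_k\le\inf_y\sum_jy_jm_j(f)^p=\|\{\delta_jm_j(f)\}\|_q^p\le C_1^p\sum_kf_k^p\beta_k^p .$$
By separation, $\{C_1^p\beta_k^p\}\in Z$. Put $\lambda_j=\delta_jy_j^{-1/p}$. Since $\delta_j^p\le y_j\le C_1^p\sum_{k\in R_j}\beta_k^p$, a diagonal argument removes the restriction on $j$. Lemma 4 is proved.

\medskip\noindent{\it Proof of Theorem 2.} By Lemma 3 we may assume $p_i\ge\min(1,q_i)$. Part (a) is then Theorem 1(a).

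For sufficiency in (b), put $Sf=b\sum s_kf(k)/a(k)$, so that $Sa=b$. Under (P1), $S$ is bounded by the triangle inequality. Under (P2), it is bounded because $L_{p,\ii}$ is $p$-normable for $p<1$ \cite{K} and embeds in $L_q$ on a probability space. Under (P3) or (P4), use $|Sf|\le|b|(\sum s_k|f(k)/a(k)|^p)^{1/p}$ and H\"older's inequality.

For necessity, let $b=Ta$ with $\|T\|\le1$. Put $\tau_k=a(k)Te_k/b$ on $\supp b$, so that $\sum|\tau_k|\ge1$ a.e. For an index of type (P1), the functions $|\tau_k|$ satisfy (P1).

For an index of type (P2), they satisfy (P2) by (\ref{max}) and the Nikishin--Pisier theorem \cite{P}, which reads as follows. If $0<q<p<\ii$ and $\|\sup|c_ky_k|\|_q\le\|c\|_p$ for all $c$, then there is a probability density $\omega$ such that all $y_k$ vanish on $\{\omega=0\}$ and $\|y_k\omega^{-1/q}\|_{L_{p,\ii}(\omega\nu)}\le C$.

Both conditions pass to any family $s_k\le C|\tau_k|$. This finishes the proof if the index $1$ is of type (P1) or (P2).

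Suppose it is of type (P4). Put $p=p_1$, $p'=p/(p-1)$ and $\delta=|b|V_1$. Then $\sum_k(|\tau_k|\delta/\beta_k)^{p'}\le1$ a.e. Hence the numbers $|\tau_k|$ exceeding $2^{p-1}(\beta_k/\delta)^p$ have sum at most $1/2$. Discard them, and choose $s_k\le2|\tau_k|$ with sum $1$ from the rest.

Suppose it is of type (P3). On the atoms of $\N$, the series $\sum\tau_k=1$ converges absolutely, and Lemma 4 applies. On the non-atomic part, Propositions 1 and 2(b) apply, because $q_i\le p_i$. They give a bounded operator $f\mapsto b\cdot(f/a)\circ\psi$, and we take $s_k=1_{\{\psi=k\}}$. Boundedness means that $\|\{\|s_kb\|_{Y_1}/\beta_k\}\|_{r_1}\le C$, which yields (P3) by the equality case of H\"older's inequality.

The operator $S$ assembled from the two parts is bounded from $X_0$ to $Y_0$. So it satisfies (P1) or (P2) for the index $0$, for the same reason as $T$ did. Theorem 2 is proved.

\bigskip
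$4^o$. {\sc The local method of means.}

Formula (\ref{O}) can be repaired for sequences by using the K-functionals of separate parts of $a$.

\hd{Definition 2.} {\it For $d\ge1$, let $\|b\|_{(d)}$ be the infimum of $\max_i\|\{u_n^i\|w_n\|_{Y_i}\}\|_{r_i}$ over all representations
$$b=\sum_nK(u_n,a1_{A_n};\widehat X)\,w_n .$$
Here the $u_n$ are positive numbers, the $w_n\in Y_0\cap Y_1$ are disjoint, and the sets $A_n\subset\M$ have overlap at most $d$.}

\smallskip
Call the exponents {\it exceptional} if, for $i=0$ or $i=1$, either
$$q_i<p_i<1,\qquad\mbox{or}\qquad p_i\le q_i<1<p_{1-i}<q_{1-i}<\ii .$$

\hd{Theorem 3.} {\sl Always $\|b\|_{\Orb}\le\max_id^{1/p_i}\|b\|_{(d)}$. The converse estimate $\|b\|_{(d)}\le C\|b\|_{\Orb}$, with $d$ and $C$ depending only on the exponents, holds if and only if the exponents are not exceptional.}

\smallskip
For the first assertion, take by the Hahn--Banach theorem a functional $g_n$ with $|g_n(f)|\le K(u_n,f;\widehat X)$ and $g_n(a1_{A_n})=K(u_n,a1_{A_n};\widehat X)$. Then apply (\ref{block}) to $T_nf=g_n(f)w_n$.

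The rest is contained in Propositions 4 and 5. We need a rounding lemma of D.Shmoys and \'E.Tardos \cite{ST}; for its lower estimate see also \cite{BD}.

\hd{Lemma 5.} {\sl Let finitely many objects $u$ be distributed among finitely many boxes $v$ with weights $x_{uv}\ge0$, $\sum_vx_{uv}=1$, and sizes $0\le z_{uv}\le\Lambda$. Then each $u$ can be put in a single box with $x_{uv}>0$ so that the total size in each box $v$ differs from $\sum_ux_{uv}z_{uv}$ by at most $\Lambda$.}

\pf In each box, order the objects by decreasing size. Cut their total weight into consecutive portions of weight $1$, the last possibly smaller. This is a fractional matching of objects with portions that saturates all objects and all full portions. The bipartite matching polytope is integral, so a true matching on the same edges does the same.

Let $L_h$ be the weighted sum of the sizes in portion $h$ of a box. The object matched to portion $h$ has size at least $L_{h+1}$, and at most $L_{h-1}$, where $L_0=\Lambda$. Summing over $h$ proves the lemma.

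\smallskip
A diagonal argument extends this to countable families. The upper estimate persists if each object meets finitely many boxes. The lower estimate persists if each box meets finitely many objects; in that case we allow $\sum_vx_{uv}\le1$ and leave some objects unassigned.

For $0<\kappa<1$ and $0<p\le\ii$ put
$$e(x,y)=\max(x^\kappa,x,y^p,y^{\hat p}),$$
where $y^\ii$ is $0$ for $y\le1$ and $\ii$ otherwise. We use the convention $0\cdot\ii=0$.

\hd{Lemma 6.} {\sl Let countably many items $j$ carry pairs $(\gamma_j,\delta_j)$ of positive numbers, and put $e_{jk}=e(\gamma_j/\alpha_k,\delta_j/\beta_k)$. Suppose that there are $s_{jk}\ge0$ with
\begin{equation}\label{load}
\sum_ks_{jk}\ge c,\qquad\sum_js_{jk}e_{jk}\le C .
\end{equation}
Then the items can be divided into groups $J_n$, with associated sets $A_n\subset\M$ of overlap at most $2$, so that for each $n$ one of the following holds:

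{\rm(i)} $A_n=\{k\}$, $\|\{\gamma_j\}_{j\in J_n}\|_\kappa\le C'\alpha_k$ and $\|\{\delta_j\}_{j\in J_n}\|_p\le C'\beta_k$;

{\rm(ii)} $J_n=\{j\}$, and some probability vector $\pi$ on $A_n$ satisfies $\pi_ke_{jk}\le C'$.}

\pf Truncating and normalizing, we may assume that the rows $s_j$ are finitely supported probability vectors with $\sum_js_{jk}e_{jk}\le C_1$. Put $\Lambda=8C_1$.

Consider the items with at least half of their mass on $\{k:e_{jk}\le\Lambda\}$. Renormalize their rows to this set and apply Lemma 5 with sizes $e_{jk}$. They are assigned to points $k$ so that $\sum_{j\to k}e_{jk}\le2C_1+\Lambda$, which gives (i).

For the other items, exchange the roles. Distribute each $k$ among the $j$ with $e_{jk}>\Lambda$, with weights $s_{jk}e_{jk}/C_1$ and sizes $1/e_{jk}$. The weighted sum of the sizes in box $j$ exceeds $1/(2C_1)$. Lemma 5 gives disjoint finite sets $A_j$ with $\sum_{k\in A_j}1/e_{jk}\ge1/(4C_1)$. Take $\pi_k$ proportional to $1/e_{jk}$. Lemma 6 is proved.

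\hd{Proposition 4.} {\sl For non-exceptional exponents, $\|b\|_{(d)}\le C\|b\|_{\Orb}$ for some $d$ depending only on the exponents.}

\pf Let $\|b\|_{\Orb}=1$. By Lemma 3 assume $p_i\ge\min(1,q_i)$. If $p_0,p_1\ge1$, combine Proposition 1 with Lemma 1(ii).

Otherwise, by symmetry, $p_0=q_0=\kappa<1$. Take $\{s_k\}$ from Theorem 2(b). If the index $1$ is of type (P3), replace $Y_1$ by $L_{p_1}(V_1/g)$. A representation for the new couple serves for the old one, by H\"older's inequality on the disjoint sets $\supp w_n$. Thus $r_0=r_1=\ii$, and three cases remain:
$$\mbox{I. }p_1=q_1;\qquad\mbox{II. }p_1=1<q_1\le\ii;\qquad\mbox{III. }1<p_1<q_1=\ii .$$

Write $\gamma(B)=\|b1_B\|_{Y_0}$ and $\delta(B)=\|b1_B\|_{Y_1}$. Call $(A,B)$ a {\it block} if some probability vector $\pi$ on $A$ satisfies
$$\pi_k\le C\alpha_k/\gamma(B),\qquad\pi_k\le C(\beta_k/\delta(B))^{\hat p_1}.$$
For $p_1=\ii$, the second condition means that $\delta(B)\le C\beta_k$ when $\pi_k>0$.

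For a block, the functional $\sum\pi_kf(k)/a(k)$ has norms at most $C/\gamma(B)$ and $C/\delta(B)$ on the two spaces of $\widehat X$, by Jensen's inequality. Hence $K(u,a1_A;\widehat X)\ge c\gamma(B)$ for $u=\gamma(B)/\delta(B)$. So it suffices to partition $\supp b$ into sets $B_n$ that form blocks with sets $A_n$ of bounded overlap.

First partition $\supp b$ into countably many sets $P_j$ such that $s_k\ge s_{jk}/2$ on $P_j$, where $s_j$ is a finitely supported rational probability vector. We may refine this partition at will, and we make $\gamma_j=\gamma(P_j)$ and $\delta_j=\delta(P_j)$ positive and finite. Put $x_{jk}=\gamma_j/\alpha_k$ and $y_{jk}=\delta_j/\beta_k$. By (P1), $\sum_j(s_{jk}x_{jk})^\kappa\le C$. Since $s_{jk}\le1$, it follows that
\begin{equation}\label{zero}
\sum_js_{jk}\max(x_{jk}^\kappa,x_{jk})\le C .
\end{equation}

{\it Case I.} Let $p=p_1$. The same argument if $p\le1$, or (P3) if $p>1$, gives $\sum_js_{jk}\max(y_{jk}^p,y_{jk}^{\hat p})\le C$. (For $p=\ii$, first multiply $U_1$ by a constant.) So (\ref{load}) holds, and Lemma 6 supplies the blocks.

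\smallskip
{\it Case II.} Put $q=q_1$ and $\vartheta=\kappa/q$. We have $\|\{s_{jk}y_{jk}\}_j\|_q\le C$. Changing $U_1$ and $V_1$ by factors at most $2$, assume that $\beta_k/\alpha_k$ and $|b|V_1/(|b|V_0)^\vartheta$ take values in $2^{\mathbb Z}$. Let $N_l$ be the set where the latter function equals $2^l$, and let each $P_j$ lie in one $N_l$. Then $\delta(B)=2^l\gamma(B)^\vartheta$ for $B\subset N_l$ of positive measure.

The numbers $\gamma(N_l)$ and $\delta(\bigcup_{m\le l}N_m)$ are finite. For $q<\ii$ this follows from $b\in Y_0+Y_1$, and for $q=\ii$ from $K(t,b;Y)/t\to0$ as $t\to\ii$.

Put $G_{lk}=(2^l\alpha_k/\beta_k)^{1/(1-\vartheta)}$. If $\delta=2^l\gamma^\vartheta$ and $G=G_{lk}$, then $x=\gamma/\alpha_k$ and $y=\delta/\beta_k$ satisfy
\begin{equation}\label{xy}
y=x(G/\gamma)^{1-\vartheta}=x^\vartheta(G/\alpha_k)^{1-\vartheta}=(G/\alpha_k)(\gamma/G)^\vartheta .
\end{equation}
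For $P_j\subset N_l$ and $G=G_{lk}$, call the pair $(j,k)$ of the first kind if $G\le\gamma_j$. Call it of the second kind if $\gamma_j<G\le\alpha_k$, and of the third kind if $G>\max(\gamma_j,\alpha_k)$. Attach a pair of the third kind to the {\it node} $z=(l,G)$, and put
$$F_z=\sum_{(j,k)\ {\rm attached\ to}\ z}s_{jk}(\gamma_j/G)^\kappa<\ii .$$
Call the node heavy if $F_z\ge1$, and light otherwise.

For each $k$, summing over the pairs of the third kind, we have
\begin{equation}\label{third}
\sum_js_{jk}(\gamma_j/G)^\kappa\,G/\alpha_k\le C .
\end{equation}
Indeed, put $h=s_{jk}G/\alpha_k$. If $h\le1$, the term is at most $(s_{jk}x_{jk})^\kappa$. If $h>1$ and $q<\ii$, it is at most $(s_{jk}y_{jk})^q$ by (\ref{xy}). If $q=\ii$, then $h=s_{jk}y_{jk}\le C$, and the term is at most $C(s_{jk}x_{jk})^\kappa$.

Each row $s_j$ has mass at least $1/4$ on one of four types of pairs: first kind, second kind, attached to heavy nodes, attached to light nodes. Divide the indices $j$ into four classes accordingly. The second class will give blocks directly. From the other three we form items satisfying (\ref{load}) with $p=1$.

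{\it First class.} On pairs of the first kind, $y_{jk}\le x_{jk}$. So (\ref{zero}) gives (\ref{load}) for the items $P_j$ themselves.

{\it Second class.} Here $x_{jk}<1$ and $y_{jk}\le x_{jk}^\vartheta$. By (\ref{zero}) and Lemma 5, these $j$ can be assigned to points $k$, along pairs of the second kind, with $\sum_{j\to k}x_{jk}^\kappa\le C$. Then also $\|\{y_{jk}\}_{j\to k}\|_q\le C$, and we get blocks with $A=\{k\}$.

{\it Third class.} By Lemma 5, assign each $j$ to a heavy node $z=(l,G)$ so that $\sum_{j\to z}(\gamma_j/G)^\kappa\le4F_z+1\le5F_z$. Every term is less than $1$. So the $j$ assigned to $z$ split into at most $6F_z$ groups, in each of which the sum is at most $2$.

The union of a group is an item with the pair $(G,2^lG^\vartheta)$, which dominates its norms up to a constant. Give this item the probability vector
$$k\mapsto F_z^{-1}\sum_{j:\,(j,k)\ {\rm attached\ to}\ z}s_{jk}(\gamma_j/G)^\kappa .$$
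On its support, $x=y=G/\alpha_k>1$. So (\ref{load}) follows from (\ref{third}).

{\it Fourth class.} Let $B_l$ be the union of the sets $P_j\subset N_l$ of this class; empty $B_l$ are ignored. Put $\Gamma_l=\gamma(B_l)$, $\Delta_l=\delta(B_l)$, and
$$\bar s_{lk}=\sum s_{jk}(\gamma_j/\Gamma_l)^\kappa,$$
where the sum is over $P_j\subset B_l$ with $(j,k)$ attached to a light node.

We have $\sum_k\bar s_{lk}\ge1/4$. A light node $(l,G)$ contributes at most $(G/\Gamma_l)^\kappa$ to this sum, and $G$ runs through a geometric progression of ratio at least $2$. So, for a small $\varepsilon=\varepsilon(\kappa)$, the set $R_l=\{k:\bar s_{lk}>0,\ G_{lk}>\varepsilon\Gamma_l\}$ carries mass at least $1/8$. On this set $G_{lk}>\alpha_k$.

By Jensen's inequality, $\|\{\bar s_{lk}\Delta_l\}_l\|_q\le C\beta_k$. Minkowski's inequality then gives, for any set $L$ of indices,
\begin{equation}\label{hall}
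\|\{\Delta_l\}_{l\in L}\|_q\le C\sum_{k\in R(L)}\beta_k,\qquad R(L)=\bigcup_{l\in L}R_l .
\end{equation}

If $q=\ii$, take the items $B_n$ with the pairs $(\widetilde\Gamma_n,2^n)=(\Gamma_n,\Delta_n)$, and put $l_n=n$, $L_n=\{n\}$.

If $q<\ii$, let $W_l=\|\{\Delta_m\}_{m\le l}\|_q$. The $n$-th item is the union of the $B_l$ with $2^{n-1}<W_l\le2^n$, if there are any. Let $l_n$ be the least such $l$. The norms of this item are dominated by the pair $(\widetilde\Gamma_n,2^n)$, where $\widetilde\Gamma_n^\vartheta=2^{n-l_n}$. Put
$$L_n=\{l\le l_n:\ \Delta_l\ge2^{n-3+l-l_n}\}.$$
The remaining $\Delta_l$ with $l\le l_n$ have sum at most $2^{n-2}$, so $\|\{\Delta_l\}_{l\in L_n}\|_q\ge2^{n-2}$. Also $\Gamma_l^\vartheta\ge\widetilde\Gamma_n^\vartheta/8$ for $l\in L_n$.

In both cases, $G_{l_nk}\ge\max(\alpha_k,c\widetilde\Gamma_n)$ for $k\in R(L_n)$. By (\ref{xy}), the $n$-th item therefore has $e_{nk}\le C2^n/\beta_k$ on $R(L_n)$. By (\ref{hall}), some finite subset of $R(L_n)$ has $\sum\beta_k\ge c2^n$.

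Choose $v_{nk}\ge0$, supported on these subsets, with $\sum_kv_{nk}=c2^{n-1}$ and $\sum_nv_{nk}\le\beta_k$. For finitely many $n$, this can be done in increasing order of $n$, since the earlier items use at most $c2^{n-1}$ in all. Compactness gives the general case. The rows $v_{nk}/(c2^{n-1})$ satisfy (\ref{load}).

Now apply Lemma 6 with $p=1$ to the items from the first, third and fourth classes. Since $l_1\subset l_q$, both of its alternatives give blocks. The total overlap is at most $3$.

\smallskip
{\it Case III.} By (P4), $s_{jk}\delta_j^{p_1}\le C\beta_k^{p_1}$. Repeat Case II with $q=\ii$, replacing $|b|V_1$ and $\beta_k$ by their $p_1$-th powers. The vectors $\pi$ obtained in this way are exactly those required for a block. Proposition 4 is proved.

\hd{Proposition 5.} {\sl For exceptional exponents and any $d$, the ratio $\|b\|_{(d)}/\|b\|_{\Orb}$ is unbounded, already over finite measure spaces.}

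\pf We may take $i=0$. In both examples $\M=\{1,\dots,N\}$, $U_0=1$, $a=1$ and $b=1$. For a representation as in Definition 2, put $B_n=\supp w_n$ and $m_n=|A_n|$. Then
\begin{equation}\label{low}
\|1_{B_n}\|_{Y_0}\le m_n\|w_n\|_{Y_0},\qquad\sum m_n\le dN .
\end{equation}

Let $q=q_0<p=p_0<1$, $r=r_0$ and $N=2^L$. Let $\N$ be the set of dyadic intervals $I\subset\M$, with counting measure, and put $V_0(I)=|I|(|I|/N)^{1/r}$. Let $Tf(I)$ be the mean of $f$ over $I$. Take $V_1=1$, and $U_1$ so large that $\|T\|_{X_1\to Y_1}\le1$.

The $Y_0$-norm of $Tf$ on the $2^l$ intervals of level $l$ is at most
$$C2^{-l/r}K(2^{l(1/q-1)},f;\{l_q,l_1\}).$$
We have $l_p=(l_q,l_1)_{\theta,p}$ with $\theta(1/q-1)=1/r$ (see \cite{BL}). So these numbers have $l_p$-norm at most $C\|f\|_p$, and H\"older's inequality over the levels gives $\|T\|\le C(L+1)^{1/r}$.

On the other hand, let $1/v=1+1/r$, so that $v>q$. By (\ref{low}),
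$$N(L+1)^{1/v}=\|V_0\|_v\le\|\{\|1_{B_n}\|_{Y_0}\}\|_v\le dN\|\{\|w_n\|_{Y_0}\}\|_r .$$
Thus $\|b\|_{(d)}\ge(L+1)^{1+1/r}/d$.

Now let $p_0\le q_0=\kappa<1<p=p_1<q=q_1<\ii$. Let $\N=\M^h$ with the uniform probability $\nu$, and take constant weights $U_1=1$, $V_0^\kappa=Nh^{\kappa-1}$, $V_1^q=Nh^{q-1}$. Put
$$Tf(j_1,\dots,j_h)=h^{-1}\sum_lf(j_l).$$
Then $\|Te_k\|_{Y_0}\le1$, so $\|T\|_{X_0\to Y_0}\le1$. Rosenthal's inequality \cite{R} states that $\|\sum\xi_l\|_q\le C\max(\sum E\xi_l,(\sum E\xi_l^q)^{1/q})$ for independent $\xi_l\ge0$. It gives
$$\|T\|_{X_1\to Y_1}\le C\max(N^{1/q-1/p}h^{1-1/q},1),$$
which is at most $C$ once $N$ is large enough in terms of $h$.

Suppose that a representation has norm at most $\Lambda$, where $\Lambda\ge1$. Besides (\ref{low}), we have $\|1_{B_n}\|_{Y_1}\le m_n^{1/p}\Lambda$. Hence
$$\nu(B_n)\le\Lambda^q\,\frac{m_n}N\,\min\bigl((h/m_n)^{1-\kappa},\ m_n^{q/p-1}h^{1-q}\bigr).$$
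Fix $\chi$ with $1<\chi<(q-1)/(q/p-1)$. Use the first term when $m_n\ge h^\chi$, and the second otherwise. The minimum is then at most $h^{-c}$. Summing over $n$ gives $1\le\Lambda^qdh^{-c}$, and $h$ is arbitrary. Proposition 5 and Theorem 3 are proved.

\smallskip
Equal exponents are never exceptional. For them we also obtain a criterion by inequalities, which takes the place of Sparr's comparison of K-functionals.

\hd{Corollary.} {\sl Let $\M$ and $\N$ be countable, $p_0=q_0=\kappa<1$ and $p_1=q_1=p<\ii$. Put $\gamma_j=|b(j)|V_0(j)$ and $\delta_j=|b(j)|V_1(j)$ for $j\in\supp b$. Then $b\in\Orb(a)$ if and only if there is a constant $D$ such that
$$\sum_j\Psi(\gamma_j,\delta_j)\le D\sum_k\Psi(\alpha_k,\beta_k)$$
for all functions $\Psi\ge0$ on $(0,\ii)^2$ satisfying $\Psi(x\alpha,y\beta)\le e(x,y)\Psi(\alpha,\beta)$.}

\pf If $b\in\Orb(a)$, then, as in Case I, there are probability vectors $s_j$ with $\sum_js_{jk}e_{jk}\le D$. Multiply $\Psi(\gamma_j,\delta_j)\le e_{jk}\Psi(\alpha_k,\beta_k)$ by $s_{jk}$ and sum.

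Conversely, the set $Q=\{s\ge0:\sum_js_{jk}e_{jk}\le D\mbox{ for all }k\}$ is convex and compact in the product topology. The row sums are continuous on $Q$, because $a\in X_0+X_1$ implies $\sum_k1/e_{jk}<\ii$.

For finitely supported $\xi_j\ge0$, the function $\Psi(\alpha,\beta)=\max_j\xi_j/e(\gamma_j/\alpha,\delta_j/\beta)$ is allowed, since $e$ is submultiplicative. It gives
$$\sum_j\xi_j\le D\sum_k\max_j\frac{\xi_j}{e_{jk}}=\max_{s\in Q}\sum_{j,k}\xi_js_{jk}.$$
By separation and compactness, some $s\in Q$ has all row sums at least $1$. Lemma 6 yields blocks, and the first assertion of Theorem 3 gives $b\in\Orb(a)$. The corollary is proved.

\end{document}
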